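# A short proof of the Morse–Bott and Thom space theorems for the cut locus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basu and Prasad proved that the squared distance from a closed submanifold $N$ of a complete Riemannian manifold $M$ is Morse–Bott off the cut locus, and that its gradient flow retracts the complement of the cut locus onto $N$. They also proved that, for compact $M$, collapsing the cut locus gives the Thom space of the normal bundle. We derive both theorems from one estimate, proved with the triangle inequality and Taylor's formula. The proof uses no Jacobi fields, curvature, index form, tubular neighbourhood theorem or classification of cut points.

## 1. Statement

Let $M$ be a connected, complete, smooth Riemannian manifold of dimension $n$. Let $N\subset M$ be a nonempty smooth embedded submanifold that is closed as a subset. Neither has boundary, and $N$ need not be compact or connected. Put
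$$d=\operatorname{dist}(N,\cdot),\qquad f=d^2 .$$

The normal bundle $\nu$ of $N$ is an embedded $n$-dimensional submanifold of $TM$. Write $D(\nu)$ and $S(\nu)$ for its unit disk and sphere bundles. Let $\gamma_v(t)=\exp(tv)$, and let $E:\nu\to M$, $E(v)=\gamma_v(1)$, be the normal exponential map. Define
$$K=\{v\in\nu:\ d(E(v))=|v|\},\qquad 
\Omega=\{v\in\nu:\ \lambda v\in K\text{ for some }\lambda>1\}.$$
Thus $v\in K$ when $\gamma_v|_{[0,1]}$ is a shortest path from $N$ to its endpoint, and $v\in\Omega$ when it remains one a little longer.

The set $K$ is closed in $\nu$, and the triangle inequality gives $tK\subset K$ for $0\le t\le1$. Hence $\Omega\subset K$ and $t\Omega\subset\Omega$ for such $t$. The zero section lies in $\Omega$.

The *cut locus* consists of the endpoints of those shortest geodesics from $N$ that have no longer extension which is still shortest from $N$. So the cut locus and the *cut time* are
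$$\operatorname{Cu}(N)=E(K\setminus\Omega),\qquad s(u)=\sup\{t\ge 0: tu\in K\}\quad(u\in S(\nu)).$$

**Theorem.**

1. *The set $\Omega$ is open, and $E$ maps it diffeomorphically onto the open set $M\setminus\operatorname{Cu}(N)$. In particular, $\operatorname{Cu}(N)$ is closed and disjoint from $N$.*
2. *On $M\setminus\operatorname{Cu}(N)$ the function $f$ is smooth and Morse–Bott, with critical set $N$. Its negative gradient flow is $E(v)\mapsto E(e^{-2t}v)$ for $v\in\Omega$, $t\geq0$. After a change of time parameter, this flow is a strong deformation retraction onto $N$.*
3. *The function $s:S(\nu)\to(0,\infty]$ is continuous. If $M$ is compact, the rescaled exponential $\widetilde{\exp}(tu)=E(t\,s(u)u)$, where $u\in S(\nu)$ and $0\le t\le1$, induces a homeomorphism*
$$D(\nu)/S(\nu)\ \cong\ M/\operatorname{Cu}(N).$$

Parts 2 and 3 give the two main results of Basu and Prasad, Theorems A and C of [BP]. The statement of Theorem C there does not repeat the hypothesis that $N$ is closed, but its proof uses it. It is necessary: for $N=S^1\setminus\{\text{point}\}$ in $M=S^1$, the left side is not compact.

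## 2. Earlier proofs, and what is new

Part 1 is classical. See Sakai [S] for the underlying theory, and Mantegazza–Mennucci [MM, §4], who also record the continuity of $s$, the smoothness of $f$ and the retraction. The standard route to the theorem has five steps.

* **(a)** A tubular neighbourhood shows that $s>0$ and that $f$ is smooth near $N$.
* **(b)** Cutting a corner shows that a geodesic stops minimizing once it meets another shortest geodesic from $N$.
* **(c)** The second variation formula and $N$-Jacobi fields show that it stops minimizing after a focal point.
* **(d)** A subsequence argument shows that every cut point arises from (b) or (c).
* **(e)** A second subsequence argument, split into the cases of (d), shows that $s$ is continuous.

This is the route of [BP], where (c) is quoted from [S]. Bhowmick and Prasad follow it for closed submanifolds of Finsler manifolds [BhP1, §4], and give another proof of (a) using the principal curvatures of small spheres [BhP2]. When $N$ is a point, Petersen [P, Ch. 5] proves (c) without the index form, from the blow-up of the Hessian of the distance and a support function. He keeps (b) and (d).

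There are also approaches through nonsmooth analysis. Kapovitch and Lytchak [KL] obtain $C^{1,1}$ regularity without Jacobi fields. Their cut locus is closed by definition, and they refer to [MM] for higher smoothness. In optimal control, Cannarsa and Scarinci [CS] deduce local smoothness from the existence of a lower support function, through an analysis of conjugate times. Cannarsa, Cheng, Hong and Wei [CCHW] characterize cut points of semiconcave functions by the absence of such support functions, and derive a separation estimate for minimizing curves. In their generality the cut locus need not be closed.

**What is new here is the proof.** We replace all of (a)–(e) by one estimate and the inverse function theorem. The estimate says that, at a point $E(v)$ with $v\in\Omega$, the multivalued inverse of $E|_K$ is pointwise Lipschitz. Since $E(K)=M$, this forces $DE(v)$ to be *surjective*. We therefore never examine its kernel, which is where Jacobi fields enter the standard proof. The same estimate gives uniqueness of the shortest geodesic and openness of $\Omega$, and continuity of $s$ follows at once.

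The estimate itself is of a known type. It is related to Federer's Lipschitz bound for nearest points [Fe], Mather's crossing lemma [Ma], and Fathi's argument with two support functions [Fa]. Villani [V, Ch. 8] points out the connection between Mather's lemma and the absence of focal points. The observation that a *smooth* distance function supplies a right inverse of the exponential map is used in sub-Riemannian geometry [ABB, Ch. 11]. I have not seen the theorem deduced from the pointwise estimate as it is below. None of the results mentioned in this section is used in the proof.

## 3. Prerequisites

Besides calculus and point-set topology, we use two basic facts about geodesics.

**(F1)** *The map $\varphi(v)=\gamma_v'(1)$ is a diffeomorphism of $TM$, and $E(K)=M$.*

Indeed, $\varphi$ is the time-one map of the geodesic flow. Since $N$ is closed, the Hopf–Rinow theorem gives a shortest geodesic from $N$ to any point. This geodesic is normal to $N$ by the first variation formula.

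**(F2)** *Every point has an open neighbourhood $O$ such that $\rho(y,x)=\operatorname{dist}(y,x)^2$ is smooth on $O\times O$. If $c:[0,1]\to M$ is a shortest geodesic from $y\in O$ to $x\in O$, then the gradient of $\rho(y,\cdot)$ at $x$ is $2c'(1)$.*

Take for $O$ a uniformly normal neighbourhood, so that $\rho(y,x)=|\exp_y^{-1}x|^2$. The gradient formula is the Gauss lemma. See [Mi, §10].

We also use the triangle inequality $d(x)\le d(y)+\operatorname{dist}(y,x)$ in squared form. By Cauchy–Schwarz, for all $x,y\in M$ and $a,b>0$,
$$\frac{f(x)}{a+b}\le\frac{f(y)}{a}+\frac{\rho(y,x)}{b}.\tag{1}$$

Below, $|\cdot|$ and $\nabla$ refer to the Riemannian metric, while $\|\cdot\|$ and $D$ denote the Euclidean norm and the derivative in coordinates.

## 4. The estimate

Fix $v\in\Omega$ and put $q=E(v)$. Choose a chart of $M$ around $q$, and a chart of $TM$ around $v$ in which $\nu$ is a coordinate subspace.

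**Lemma.** *There is a constant $C$ with the following property. If $x$ is close enough to $q$, then every $w\in K$ with $E(w)=x$ lies in the chart around $v$ and satisfies*
$$\|w-v\|\le C\|x-q\|.$$

*Proof.* Let $B$ be a compact coordinate ball centred at $q$ and contained in a neighbourhood $O$ as in (F2). It contains a metric ball of some radius $\delta>0$ about $q$. Choose $\varepsilon\in(0,1)$ with $(1+\varepsilon)v\in K$ and $\varepsilon|v|<\delta$.

*Support functions.* Put $z=\gamma_v(1+\varepsilon)$, and put $y_w=\gamma_w(1-\varepsilon)$ for $w\in K$. Define
$$L=(1+\varepsilon)|v|^2-\frac{\rho(\cdot,z)}{\varepsilon},\qquad 
U_w=(1-\varepsilon)|w|^2+\frac{\rho(y_w,\cdot)}{\varepsilon}.$$
Then
$$L\le f\le U_w,\qquad L(q)=f(q),\qquad U_w(E(w))=f(E(w)).\tag{2}$$
The two inequalities are (1) with $(a,b)=(1,\varepsilon)$ and $(a,b)=(1-\varepsilon,\varepsilon)$, since $d(z)=(1+\varepsilon)|v|$ and $d(y_w)=(1-\varepsilon)|w|$. The equalities hold because subarcs of shortest geodesics are shortest, so that $\rho(q,z)=\varepsilon^2|v|^2$ and $\rho(y_w,E(w))=\varepsilon^2|w|^2$.

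From now on let $w\in K$, with $x=E(w)$ close to $q$. We have $z\in B$. We also have $y_w\in B$, because
$$\operatorname{dist}(q,y_w)\le \operatorname{dist}(q,x)+\varepsilon\, d(x),$$
and the right side tends to $\varepsilon|v|<\delta$ as $x\to q$. The second derivatives of $\rho$ are bounded on $B\times B$. So the functions
$$h_w=U_w-L\ge0$$
satisfy $\|D^2h_w\|\le A$ on $B$, with $A$ independent of $w$. This includes $w=v$.

*Taylor's formula.* By (2), $h_v$ attains its minimum $0$ at $q$, and so
$$h_w(x)=f(x)-L(x)\le h_v(x)\le \tfrac A2\|x-q\|^2 .$$
Assume that $\|x-q\|$ is less than half the radius of $B$, and let $r$ be slightly larger than $\|x-q\|$. For every Euclidean unit vector $e$,
$$0\le h_w(x-re)\le \tfrac A2r^2-r\,Dh_w(x)e+\tfrac A2r^2 .$$
Hence $\|Dh_w(x)\|\le Ar$. Letting $r$ decrease to $\|x-q\|$ gives
$$\|Dh_w(x)\|\le A\|x-q\|.\tag{3}$$

*Flowing back.* Apply (F2) to the shortest geodesic $t\mapsto\gamma_w(1-\varepsilon+\varepsilon t)$ from $y_w$ to $x$. It gives $\nabla U_w(x)=2\varphi(w)$. Therefore
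$$2\varphi(w)=\nabla L(x)+\nabla h_w(x),\qquad 2\varphi(v)=\nabla L(q).\tag{4}$$
The vector field $\nabla L$ is smooth near $q$ and does not depend on $w$. So (3) and (4) show that, in the coordinates on $TM$ induced by the chart around $q$,
$$\|\varphi(w)-\varphi(v)\|\le C'\|x-q\|,$$
with $C'$ independent of $w$. The smooth map $\varphi^{-1}$ sends a neighbourhood of $\varphi(v)$ into the chart around $v$ and is Lipschitz there. The lemma follows. ∎

## 5. Proof of the theorem

### Part 1

Fix $v\in\Omega$ and $q=E(v)$, with charts as above.

Let $\ell$ be a linear form vanishing on the image of $DE(v)$. For each $x$ near $q$, use (F1) to choose $w\in K$ with $E(w)=x$. By the lemma, as $x\to q$,
$$\ell(x-q)=\ell\big(E(w)-E(v)\big)=o(\|w-v\|)=o(\|x-q\|).$$
Since $x$ ranges over a full neighbourhood of $q$, this forces $\ell=0$. So $DE(v)$ is surjective. It is invertible because $\dim\nu=n$.

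By the inverse function theorem, $E$ maps an open neighbourhood $W\subset\nu$ of $v$ diffeomorphically onto an open neighbourhood $V$ of $q$. By the lemma, we can shrink $V$, and $W$ with it, so that $K\cap E^{-1}(V)\subset W$. Each point of $V$ has at least one preimage in $K$ and exactly one in $W$. Hence
$$K\cap E^{-1}(V)=W.\tag{5}$$

Since $W$ is open and contained in $K$, every $w\in W$ satisfies $\lambda w\in K$ for some $\lambda>1$. Thus $W\subset\Omega$. As $v\in\Omega$ was arbitrary, $\Omega$ is open and $E|_\Omega$ is a local diffeomorphism.

By (5), $v$ is the only vector of $K$ that is mapped to $E(v)$. So $E|_\Omega$ is injective, and $E(\Omega)$ is disjoint from $E(K\setminus\Omega)=\operatorname{Cu}(N)$. These two sets cover $E(K)=M$. This proves part 1.

### Part 2

On $\Omega$ we have $f(E(v))=|v|^2$. So $f$ is smooth on $M\setminus\operatorname{Cu}(N)$ by part 1. For $v\in\Omega$, the function $f-L$ in (2) has a minimum at $E(v)$, and (4) gives
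$$\nabla f(E(v))=2\varphi(v).$$
This vector has length $2|v|$, so the critical set is exactly $N$.

For any $\xi\in\nu$, we have $t\xi\in\Omega$ when $|t|$ is small, and then $f(\gamma_\xi(t))=t^2|\xi|^2$. Hence $\operatorname{Hess}f(\xi,\xi)=2|\xi|^2$. The Hessian is positive definite in the normal directions, so $f$ is Morse–Bott.

For $v\in\Omega$ and $t\ge0$, the vector $e^{-2t}v$ lies in $\Omega$, and
$$\frac{d}{dt}E(e^{-2t}v)=-2e^{-2t}\gamma_v'(e^{-2t})=-2\varphi(e^{-2t}v)=-\nabla f\big(E(e^{-2t}v)\big).$$
This identifies the negative gradient flow. With $\tau=1-e^{-2t}$ it becomes
$$H(x,\tau)=E\big((1-\tau)\,(E|_\Omega)^{-1}(x)\big).$$
This formula is smooth for $0\le\tau\le1$. It fixes $N$ pointwise, is the identity at $\tau=0$, and has image $N$ at $\tau=1$. This proves part 2.

### Part 3

We have $s>0$ because $\Omega$ is an open neighbourhood of the zero section. For $t>0$,
$$\{s>t\}=\{u: tu\in\Omega\},\qquad \{s<t\}=\{u:tu\notin K\}.$$
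Both sets are open, so $s$ is continuous.

Now let $M$ be compact. Then $N$ is compact and $s\le\operatorname{diam}M$. Define $R:D(\nu)\to K$ to be the identity on the zero section, and put $R(tu)=t\,s(u)u$ for $u\in S(\nu)$ and $0<t\le1$. This map is a bijection. It is continuous, including at the zero section because $s$ is bounded. It carries $S(\nu)$ onto $K\setminus\Omega$, and $D(\nu)\setminus S(\nu)$ onto $\Omega$.

By part 1, $\widetilde{\exp}=E\circ R$ therefore maps $S(\nu)$ onto $\operatorname{Cu}(N)$, and maps $D(\nu)\setminus S(\nu)$ bijectively onto $M\setminus\operatorname{Cu}(N)$. It induces a continuous bijection
$$D(\nu)/S(\nu)\longrightarrow M/\operatorname{Cu}(N).$$
The source is compact. The target is Hausdorff, because $\operatorname{Cu}(N)$ is closed in the metric space $M$. So the map is a homeomorphism. ∎
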